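# A short proof that highly connected tournaments have many edge-disjoint Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokrovskiy proved that, for some constant $C$, every strongly $Ck^2$-connected tournament contains $k$ edge-disjoint Hamilton cycles. We give a short proof from first principles, using only shortest paths, greedy choices and the insertion of single vertices into a cycle. It shows that connectivity $14k^2+O(k\log k)$ suffices, and that one can take $C=414$ for all $k$.

## 1. Introduction

A digraph is *strongly $\kappa$-connected*, or simply *$\kappa$-connected*, if it has more than $\kappa$ vertices and remains strongly connected whenever fewer than $\kappa$ vertices are deleted. Let $f(k)$ be the least integer such that every $f(k)$-connected tournament has $k$ edge-disjoint Hamilton cycles.

**Previous results.** Camion's theorem [1] gives $f(1)=1$, and Thomassen [7] conjectured that $f(k)$ exists for every $k$. Kühn, Lapinskas, Osthus and Patel [4] proved this with $f(k)=O(k^2\log^2k)$. They also showed that $f(k)\ge (k-1)^2/4$ and conjectured that $f(k)=O(k^2)$. Pokrovskiy [5] proved their conjecture. To our knowledge, his is the only previous proof of the quadratic bound.

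**What is new.** We give a much simpler proof of Pokrovskiy's theorem, with a small explicit constant. All logarithms are to base 2.

**Theorem.** *For every $k\ge1$, every strongly $\big(14k^2+200k\lceil\log 4k\rceil\big)$-connected tournament contains $k$ edge-disjoint Hamilton cycles. In particular, every strongly $414k^2$-connected tournament does.*

The proof in [5] uses the theorems of Menger, Gallai–Milgram and Ramsey. It constructs three kinds of gadget (dominators, connectors and linkers), and shows by a four-case rerouting argument that linkers form recursively defined "linking families". Its constant exceeds $2^{2^{2^{2^{10}}}}$. The proof below uses none of these ingredients and no other external result. It consists of three short lemmas.

**The idea.** The proofs in [4, 5] first choose dominating sets and then join them by paths. A dominating set in an $n$-vertex tournament may need $\Omega(\log n)$ vertices, so deleting it may destroy the connectivity. Those proofs therefore use almost-dominating sets, and much of their work goes into the undominated vertices.

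We reverse the order. We first reserve $2k$ shortest paths for each Hamilton cycle. A shortest path costs only a constant amount of connectivity, and it contains only a small *fraction* of each neighbourhood. Once these paths are reserved, connectivity is no longer needed and only degrees matter. We then join the reserved paths by fully dominating paths. These are affordable because their length is logarithmic in the relevant minimum degree. Every remaining vertex can now be inserted directly into the resulting cycle.

**Credit for ingredients.** Lemma 1(b) extends Thomassen's path-removal theorem for tournaments [8] (see also [3]) to tournaments with some edges missing. Greedy dominating sets based at vertices of extreme degree come from [4], and a version allowing missing edges appears in [2]. Paths of length at most three between vertices of suitable degrees are also used in [5]. The insertion step is the one in the standard proof of Rédei's theorem [6] that tournaments have Hamilton paths; compare the "covering edges" of [4]. The key additions here are Lemma 1(a) and the change of order that it permits.

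## 2. Notation

An *oriented graph* is a finite loopless digraph with at most one edge between any two vertices. Two vertices are *adjacent* if they are joined by an edge in either direction. Paths and cycles are directed. We write $d^+(v,U)$ and $d^-(v,U)$ for the numbers of out-neighbours and in-neighbours of $v$ in $U$. In a $\kappa$-connected digraph, all in-degrees and out-degrees are at least $\kappa$.

We use two elementary facts.

**(F1)** Every nonempty vertex set $U$ in an oriented graph contains a vertex $w$ with $d^+(w,U)\le(|U|-1)/2$. This follows by averaging.

**(F2)** A $\kappa$-connected digraph stays $\kappa$-connected when we add new vertices, each with at least $\kappa$ in-neighbours and at least $\kappa$ out-neighbours among the old vertices. Indeed, after fewer than $\kappa$ deletions, every surviving new vertex still has an old in-neighbour and an old out-neighbour.

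Fix an integer $t\ge2$; at the end we take $t=2k$. Call an oriented graph **dense** if each vertex is non-adjacent to fewer than $t$ other vertices. Induced subgraphs of dense graphs are dense. Put
$$s=100\,t\,\lceil\log 2t\rceil .$$
We need only that $s\ge200t$ and that
$$2t(\log x+5)\le x/5\qquad\text{for all }x\ge s. \tag{1}$$
To check (1), let $\lambda=\lceil\log 2t\rceil\ge2$. Then $\log s+5\le 2\lambda+11\le10\lambda$, which is (1) for $x=s$. The function $(\log x+5)/x$ is decreasing for $x\ge s$, so (1) follows.

## 3. Removing a shortest path

**Lemma 1.** *Let $D$ be dense and $\kappa$-connected, where $\kappa\ge s$. Let $P=v_0v_1\dots v_m$ be a shortest path from $v_0$ to $v_m$.*

*(a) Every vertex $v$ of $D$ has at most $6d^+(v)/\kappa$ out-neighbours and at most $6d^-(v)/\kappa$ in-neighbours on $P$. In particular, it has at least $\kappa-6$ of each outside $P$.*

*(b) $D-V(P)$ is $(\kappa-7)$-connected.*

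*Proof.* The *level* of a vertex is its distance from $v_0$. Let $L_i$ be the set of vertices of level $i$, so that $v_i\in L_i$. No edge goes up by more than one level. Hence, if $0<i<j$ and $L_j\neq\emptyset$, then $L_i$ separates $v_0$ from $L_j$, and so $|L_i|\ge\kappa$.

(a) Let $v\in L_j$. Its out-neighbours on $P$ have levels in $\{0,\dots,j+1\}$, so there are at most $j+2$ of them. It therefore suffices to show that $d^+(v)\ge(j+2)\kappa/6$. For $j\le4$ this follows from $d^+(v)\ge\kappa$. For $j\ge5$, every vertex of $L_1\cup\dots\cup L_{j-2}$ adjacent to $v$ is an out-neighbour of $v$, so
$$d^+(v)\ge(j-2)\kappa-t\ge(j-3)\kappa\ge(j+2)\kappa/6 .$$
Thus $v$ has at least $(1-6/\kappa)d^+(v)\ge\kappa-6$ out-neighbours outside $P$. Reversing all edges gives the statements about in-neighbours.

(b) By (a), $D-V(P)$ has more than $\kappa-7$ vertices. So if (b) fails, its vertex set has a partition $S\cup X\cup Y$ with $|S|<\kappa-7$, with $X,Y\ne\emptyset$, and with no edge from $Y$ to $X$. Let $x$ be a vertex of $X$ of least level, say $i$.

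Suppose that some $y\in Y$ has level at least $i+5$. Then
$$|L_{i+2}\cup L_{i+3}|\ge2\kappa>|S|+2+2t .$$
At most two of these vertices lie on $P$. Hence some $z\in L_{i+2}\cup L_{i+3}$ lies in $X\cup Y$ and is adjacent to both $x$ and $y$. The levels force $y\to z\to x$. One of these two edges goes from $Y$ to $X$, which is impossible.

So all vertices of $Y$ have level at most $i+4$. Put
$$X'=X\cup\{v_h:h\ge i+6\},\qquad Y'=Y\cup\{v_h:h\le i-2\}.$$
All levels in $X'$ are at least $i$, and all levels in $Y'$ are at most $i+4$. Therefore an edge from $Y'$ to $X'$ can neither start in $Y'\setminus Y$ nor end in $X'\setminus X$, so there is no such edge. But at most $|S|+7<\kappa$ vertices lie outside $X'\cup Y'$. This contradicts the connectivity of $D$. ∎

## 4. Reserving paths for one cycle

Let $F$ be the union of $t$ vertex-disjoint paths $P_1,\dots,P_t$ in an oriented graph $D$, where $P_i$ runs from $b_i$ to $a_i\neq b_i$. Suppose that $R=V(D)\setminus V(F)$ is nonempty. Let $p$ be the minimum out-degree and $q$ the minimum in-degree of $D[R]$. We call $F$ a **frame** in $D$ if
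$$p,q\ge s,\qquad d^+(b_i,R)\le1.1p,\qquad d^-(a_i,R)\le1.1q\qquad(1\le i\le t).$$

**Lemma 2.** *Let $D$ be dense and $(\kappa+7t)$-connected, where $\kappa\ge s$. Then $D$ has a frame $F$ such that $D-E(F)$ is $\kappa$-connected.*

*Proof.* Let $R_0=V(D)$. For $i=1,\dots,t$, working in $D[R_{i-1}]$, choose

- a vertex $b_i$ of least out-degree;
- a vertex $a_i$ of least in-degree among the vertices other than $b_i$;
- a shortest path $P_i$ from $b_i$ to $a_i$.

Then put $R_i=R_{i-1}\setminus V(P_i)$. By Lemma 1(b) and induction, $D[R_i]$ is $(\kappa+7(t-i))$-connected, so all these choices are possible. Let $F=P_1\cup\dots\cup P_t$ and $R=R_t$. Then $p,q\ge\kappa\ge s$.

Take $v\in R$ with $d^+(v,R)=p$. By Lemma 1(a), each step removes at most a $6/s$ fraction of the remaining out-neighbours of $v$. So for every $i$, the choice of $b_i$ gives
$$p\ \ge\ (1-6/s)^t\,d^+(v,R_{i-1})\ \ge\ (1-6t/s)\,d^+(b_i,R_{i-1})\ \ge\ d^+(b_i,R)/1.1 .$$
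The same argument gives $d^-(a_i,R)\le1.1q$, since every vertex of $R$ was a candidate for $a_i$. Thus $F$ is a frame.

Let $D'=D-E(F)$. Then $D'[R_t]=D[R_t]$ is $\kappa$-connected. Since $D[R_{i-1}]$ is $(\kappa+7)$-connected, Lemma 1(a) shows that every vertex of $P_i$ has at least $\kappa$ out-neighbours and at least $\kappa$ in-neighbours in $R_i$. No edge between $P_i$ and $R_i$ belongs to $F$. By (F2), the graphs $D'[R_{t-1}],\dots,D'[R_0]=D'$ are therefore $\kappa$-connected in turn. ∎

## 5. Completing a frame to a Hamilton cycle

The next lemma has no connectivity hypothesis.

**Lemma 3.** *Let $F$ be a frame in $D$, and let $G$ be a dense spanning subgraph of $D$ containing $F$. Then $G$ has a Hamilton cycle containing $F$.*

*Proof.* Let $P_i,a_i,b_i,R,p,q$ be as in the definition of a frame in $D$. By reversing all edges if necessary, we may assume that $p\le q$. From now on, edges and neighbours refer to $G$. Since $G$ is dense, each vertex loses fewer than $t$ neighbours in passing from $D$ to $G$.

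Put $a_0=a_t$ and choose any distinct vertices $u_1,\dots,u_t\in R$. We build paths $B_1,\dots,B_t,A_1,\dots,A_t$, in this order. Call a vertex of $R$ *free* if it is not one of the $u_i$ and has not yet been put on a path. Internal vertices are always chosen among the free vertices. The paths will have the following properties.

**(B)** $B_i$ runs from $u_i$ to $b_i$ and has at most $\log p+3$ internal vertices. Once it is built, no free vertex is an out-neighbour of all its vertices.

**(A)** $A_i$ runs from $a_{i-1}$ to $u_i$ and has at most $\log q+3$ internal vertices. Once it is built, no free vertex is an in-neighbour of all its vertices.

*Step 1: building $B_i$.* Start the path at $u_i$, and let $U$ be the set of free common out-neighbours of $u_i$ and $b_i$. While $U\ne\emptyset$, append to the path a vertex $w\in U$ given by (F1), and replace $U$ by the set of out-neighbours of $w$ in $U$. Initially $|U|+1\le1.1p+1\le2p$, and each step at least halves $|U|+1$. So at most $\log p+1$ vertices are appended. At the end, $b_i$ and the vertices of the path have no free common out-neighbour.

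It remains to join the last vertex $z\in R$ of the path to $b_i$ through at most two free vertices. At most $2t(\log p+4)$ vertices of $R$ are not free. By (1), every vertex of $R$ therefore has at least
$$p-t-2t(\log p+4)\ge0.8p \tag{2}$$
free out-neighbours. Let $N$ be the set of free out-neighbours of $z$, and choose $w\in N$ by (F1). The number of free vertices that are out-neighbours of $z$ or of $w$ is at least
$$|N|+\big(0.8p-|N|/2\big)\ge1.2p .$$
On the other hand, at most $1.1p+t<1.2p$ vertices of $R$ fail to be in-neighbours of $b_i$. So some free in-neighbour $w'$ of $b_i$ is an out-neighbour of $z$ or of $w$. We finish $B_i$ with $zw'b_i$ or $zww'b_i$, respectively. Then (B) holds.

*Step 2: building $A_i$.* Repeat Step 1 with all edges reversed, and with $a_{i-1}$ and $q$ in place of $b_i$ and $p$. Since $p\le q$, at most $2t(\log q+4)$ vertices of $R$ are ever non-free, including those on the paths $B_j$. So (2) holds for in-neighbours with $q$ in place of $p$, and the construction gives (A).

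*Step 3: inserting the remaining vertices.* Let $Q_i=A_iB_i$, a path from $a_{i-1}$ to $b_i$. The paths $Q_1,\dots,Q_t$ are vertex-disjoint, and
$$Q_1P_1Q_2P_2\cdots Q_tP_t$$
is a cycle that contains $F$ and misses exactly the free vertices. We insert these one at a time, each between two consecutive vertices of some $Q_i$. Such insertions keep the $Q_i$ disjoint, preserve the order of their existing vertices, and leave $F$ intact.

Let $v$ be the next free vertex. It has fewer than $t$ non-neighbours, so it is adjacent to every vertex of one of the current paths $Q_i$. By (A), some vertex $x$ of the original path $A_i$ satisfies $x\to v$. By (B), some vertex $y$ of the original path $B_i$ satisfies $v\to y$. As $G$ is oriented, $x\ne y$, and so $x$ precedes $y$ on $Q_i$. Walking along $Q_i$ from $x$ to $y$, we find consecutive vertices $x',y'$ with $x'\to v\to y'$. Insert $v$ between them.

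When no free vertex remains, we have the required Hamilton cycle. ∎

## 6. Proof of the Theorem

Take $t=2k$, so that $7tk+s=14k^2+200k\lceil\log4k\rceil$. Let $T$ be a $(7tk+s)$-connected tournament. A frame or a cycle has at most two edges at each vertex. So deleting from $T$ the edges of at most $k-1$ such subgraphs leaves a dense graph.

First we choose edge-disjoint subgraphs $F_1,\dots,F_k$ such that $F_j$ is a frame in
$$D_j=T-E(F_1\cup\dots\cup F_{j-1}).$$
This takes $k$ applications of Lemma 2. At step $j$ the graph $D_j$ is dense and, by induction, $\big(s+7t(k-j+1)\big)$-connected, so the lemma applies with $\kappa=s+7t(k-j)$.

Next, for $j=1,\dots,k$, we extend $F_j$ to a Hamilton cycle $H_j$ of
$$G_j=T-E(H_1\cup\dots\cup H_{j-1}\cup F_{j+1}\cup\dots\cup F_k).$$
The graph $G_j$ is dense. It is a spanning subgraph of $D_j$, because $H_i\supseteq F_i$ for $i<j$. It contains $F_j$, because the earlier cycles and the other frames avoid the edges of $F_j$. So Lemma 3 supplies $H_j$.

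The Hamilton cycles $H_1,\dots,H_k$ are edge-disjoint by construction. Finally, $\lceil\log4k\rceil\le2k$, so $7tk+s\le414k^2$. ∎

## References

[1] P. Camion, Chemins et circuits hamiltoniens des graphes complets, *C. R. Acad. Sci. Paris* 249 (1959), 2151–2152.

[2] D. Y. Kang and J. Kim, On 1-factors with prescribed lengths in tournaments, *J. Combin. Theory Ser. B* 141 (2020). arXiv:1802.09049.

[3] J. Kim, D. Kühn and D. Osthus, Bipartitions of highly connected tournaments, *SIAM J. Discrete Math.* 30 (2016). arXiv:1411.1533.

[4] D. Kühn, J. Lapinskas, D. Osthus and V. Patel, Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments, *Proc. London Math. Soc.* 109 (2014), 733–762. arXiv:1303.4213.

[5] A. Pokrovskiy, Edge disjoint Hamiltonian cycles in highly connected tournaments, *Int. Math. Res. Not.* (2017). arXiv:1406.7556.

[6] L. Rédei, Ein kombinatorischer Satz, *Acta Litt. Sci. Szeged* 7 (1934), 39–43.

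[7] C. Thomassen, Edge-disjoint Hamiltonian paths and cycles in tournaments, *Proc. London Math. Soc.* 45 (1982), 151–168.

[8] C. Thomassen, Connectivity in tournaments, in *Graph Theory and Combinatorics: A Volume in Honour of Paul Erdős*, Academic Press, London, 1984, 305–313.
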